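# The optimal rate of PIR array codes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal rate $g(s,t)$ of PIR array codes for all parameters and over every field. This proves the conjecture of Blackburn–Etzion and Zhang–Wang–Wei–Ge that the Blackburn–Etzion construction is optimal for $s>2$. The proof also describes the structure of every optimal code.

We use this structure to find the minimum number of servers in an optimal code for every integer $s\ge2$. For $s=1+d/t\le 2$, this minimum was known when $t>d^2-d$. We determine it whenever $t\ge d^{1+\varepsilon}$ and $d$ is large, and show that the formula fails when $t$ is proportional to $d$.

## 1. Introduction

Let $t,d\ge1$ be integers, and put $p=t+d$ and $s=p/t$. Let $e_1,\dots,e_p$ be the standard basis of $\mathbb F^p$, where $\mathbb F$ is a field.

A *server* stores $t$ linear combinations of $p$ data items. We identify it with the subspace of $\mathbb F^p$ that these combinations span. A collection of servers *recovers* $i$ if the sum of their subspaces contains $e_i$. A list of $m$ servers, with repetitions allowed, is a *$k$-PIR array code* if every $i\in[p]$ has $k$ pairwise disjoint recovery sets. Enlarging a server preserves this property, so we assume that every server has dimension exactly $t$.

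The *rate* of the code is $k/m$, and $g(s,t)$ is the supremum of the possible rates. A code of rate $g(s,t)$ is *optimal*. We write $M(s,t)$ for the least number of servers in an optimal code.

### 1.1 Previous results

Fazeli, Vardy and Yaakobi [1] introduced these codes and showed that $g(s,1)=2^{s-1}/(2^s-1)$. Blackburn and Etzion [2] proved that $g(s,t)\to(s+1)/(2s)$ as $t\to\infty$, and that
$$g(s,t)=1-\frac{d(d+1)}{p(2d+1)}\qquad(1<s\le2).$$

For $s>2$ and $t\ge2$, the best lower bound comes from a construction in [2], which its authors believed to be optimal. The best upper bound known to us is due to Zhang, Wang, Wei and Ge [3]; see also the summary in [5]. It can be written as
$$g(s,t)\le\frac1{2p}\Big(p+t-1+\frac{t+1}{p+1}\Big).\tag{1}$$
The optimality of the Blackburn–Etzion construction is stated as a conjecture in [3]. Chee, Kiah, Yaakobi and Zhang [4] generalized that construction and obtained the same rate with fewer servers.

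For $s\le2$, put $\omega=\gcd(d(d+1),p)$. Zhang, Wang, Wei and Ge [3] proved that
$$M(s,t)=\frac{p(2d+1)}{\omega}\qquad\text{if }t>d^2-d,\tag{2}$$
and suggested that a similar result should hold in the remaining cases.

### 1.2 New results

Put $N=\lceil d/t\rceil$. For $0\le r\le N$, define
$$a_r=\max(d-rt,0),\qquad w_r=d+1-a_r=\min(rt,d)+1,$$
and
$$\nu_r=\prod_{j=1}^r\frac{a_{j-1}}{w_j},\qquad Z=\sum_{r=0}^N\nu_r .$$
In particular, $\nu_0=1$.

**Theorem A.** *For all $t,d\ge1$ and every field,*
$$\boxed{\,g(s,t)=\frac1{2p}\Big(p+t-1+\frac1Z\Big).\,}$$
*The Blackburn–Etzion construction attains this rate.*

The new part is the upper bound for $s>2$ and $t\ge2$. When $s>2$, we have $Z>\nu_0+\nu_1=(p+1)/(t+1)$. Thus (1) is what results from keeping only the first two terms of $Z$, and Theorem A improves it strictly in every case. For example,
$$g(3,t)=\frac{16t^2+7t+1}{24t^2+15t+3}.$$

**Theorem B.** *Let $s\ge2$ be an integer. Let $\Lambda$ be the least common denominator of the numbers*
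$$\rho_r=\prod_{j=1}^{r-1}\frac{\binom p{jt+1}}{\binom p{(j+1)t}}\qquad(1\le r\le s-1).$$
*An optimal code with $m$ servers exists if and only if $m$ is a positive multiple of*
$$M(s,t)=\Lambda Z\binom pt .$$
*For non-integer $s>2$, we have $M(s,t)\ge Z\binom pt$.*

For example, $M(2,t)=\binom{2t+1}t$, $M(3,2)=129$ and $M(3,3)=528$. The new content of Theorem B is the necessary condition on $m$. The matching construction refines that of [2], in the same direction as [4], and we claim no priority for it.

**Theorem C.**

1. *For every $\varepsilon>0$ there is $d_0$ such that, whenever $d\ge d_0$ and $t\ge d^{1+\varepsilon}$,*
$$M(s,t)=\begin{cases}2(2d+1)&\text{if $p$ is a proper divisor of $d(d+1)$},\\[2pt] p(2d+1)/\omega&\text{otherwise.}\end{cases}$$
2. *For every fixed rational $s\in(1,2]$, we have $M(s,t)/t\to\infty$ as $t\to\infty$ with $st$ an integer. Both expressions in part 1 are then $O(t)$.*

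Part 1 lowers the quadratic threshold in (2) to $d^{1+\varepsilon}$. Part 2 shows that no linear threshold suffices.

We prove Theorem A by giving explicit weights to servers, which amounts to a dual solution of a linear program. Theorems B and C start from the case of equality. Theorem C also uses ideas of Alon, Moitra and Sudakov [6] and a theorem of Ruzsa and Szemerédi [7].

## 2. Proof of Theorem A

### 2.1 A sequence of constants

Put $\theta=1/Z\in(0,1)$. Define $y_N=0$, and then define $y_{N-1},\dots,y_0$ by
$$w_ry_{r-1}=\theta+a_ry_r\qquad(1\le r\le N).\tag{3}$$

**Lemma 1.**

- (a) $dy_0=1-\theta$.
- (b) $\frac12>y_0>y_1>\dots>y_N=0$.
- (c) *If $d\le2t$, then $y_0<\theta$.*
- (d) *If $d>2t$ and $t\ge2$, then $2(t+1)y_0+(d-2t)y_1<1+\theta$.*

*Proof.* (a) Multiply (3) by $\nu_r$ and use $\nu_rw_r=\nu_{r-1}a_{r-1}$. This gives
$$\nu_{r-1}a_{r-1}y_{r-1}-\nu_ra_ry_r=\theta\nu_r.$$
Summing over $1\le r\le N$ gives $dy_0=\theta(Z-1)=1-\theta$.

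(b) We have $y_{N-1}=\theta/w_N>0=y_N$. The $a_r$ decrease and the $w_r$ increase. So if $1\le r<N$ and $y_r>y_{r+1}$, then
$$y_{r-1}=\frac{\theta+a_ry_r}{w_r}>\frac{\theta+a_{r+1}y_{r+1}}{w_{r+1}}=y_r.$$
If $d\ge2$, then (a) gives $y_0<1/2$. If $d=1$, then $Z=3/2$ and $y_0=1/3$.

(c) If $d\le t$, then $y_0=\theta/(d+1)$. If $d>t$, the case $r=1$ of (3) reads
$$\theta=(t+1)y_0-(d-t)y_1.\tag{4}$$
For $d\le2t$, the right side is at least $(t+1)y_0-ty_1>y_0$.

(d) By (a), $1+\theta=dy_0+2\theta$. After substituting (4), the claim becomes
$$(3d-4t)y_1<dy_0.\tag{5}$$
The case $r=2$ of (3) gives
$$\theta=(2t+1)y_1-(d-2t)y_2>(4t+1-d)y_1.$$
Together with (4), this gives $(t+1)y_0>(3t+1)y_1$, so $y_0>2y_1$. This proves (5) when $d\le4t$.

Now let $d>4t$, and put $x=d-2t>2t\ge4$. By (4), $y_0>(d-t)y_1/(t+1)$. Then (5) follows from
$$d(d-t)-(t+1)(3d-4t)=x^2-3x-2t>x^2-4x>0.\qquad\blacksquare$$

### 2.2 Weights of servers

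For a server $V$, let $S(V)=\{i:e_i\in V\}$. Let $V'$ be the subspace of vectors in $V$ that vanish on $S(V)$. Then
$$V=\langle e_i:i\in S(V)\rangle\oplus V'.$$
Let $T(V)$ be the union of the supports of the vectors in $V'$, and put
$$P(V)=S(V)\cup T(V),\qquad U(V)=[p]\setminus P(V).$$
The sets $S(V),T(V),U(V)$ partition $[p]$. There are three kinds of server.

- If $\dim V'=0$, then $V$ has *level* $0$.
- If $\dim V'=1$, then $2\le|T(V)|\le d+1$. The *level* of $V$ is $r=\lceil(|T(V)|-1)/t\rceil$. Thus $1\le r\le N$ and $|T(V)|\le w_r$.
- If $\dim V'\ge2$, then $V$ is *deep*, and has no level.

Every server of level $r$ satisfies
$$|P(V)|\le(r+1)t.\tag{6}$$
A server is *standard* if it has level $0$, or if it has level $r\ge1$ and $|T(V)|=w_r$. A standard server of level $r$ has $|U(V)|=a_r$.

For a deep server, let $T_0(V)$ be the union of the supports of those vectors in $V'$ that have at most $t+1$ nonzero coordinates. The span of these vectors has a basis chosen from among them. Hence
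$$|T_0(V)|\le(t+1)\dim V'.\tag{7}$$

We now define weights $c_i(V)$ for $i\in[p]$. If $V$ has level $r$, put
$$c_i(V)=\begin{cases}2&i\in S(V),\\ 1+y_{r-1}&i\in T(V),\\ 1-y_r&i\in U(V).\end{cases}$$
The middle case does not occur when $r=0$. If $V$ is deep, put
$$c_i(V)=\begin{cases}2&i\in S(V),\\ 1+y_0&i\in T_0(V),\\ 1+y_1&\text{otherwise.}\end{cases}$$
By Lemma 1(b), every weight exceeds $1/2$.

**Lemma 2.** *Every server satisfies $\sum_ic_i(V)\le p+t-1+\theta$. Equality holds if and only if $V$ is standard.*

*Proof.* At level $0$, the sum is $p+t-dy_0=p+t-1+\theta$.

At level $r\ge1$, write $w=|T(V)|$. The sum is
$$p+t-1+wy_{r-1}-(d+1-w)y_r.$$
This is strictly increasing in $w$. By (3), it equals $p+t-1+\theta$ when $w=w_r$.

Let $V$ be deep, with $j=\dim V'$, so $2\le j\le t$. The sum is $p+t-j+F$, where
$$F=|T_0(V)|\,y_0+\big(d+j-|T_0(V)|\big)y_1\le(d+j)y_0=1-\theta+jy_0.$$
We must show that $F<j-1+\theta$.

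- If $d\le2t$, then Lemma 1(c) gives $jy_0<2\theta+(j-2)$, which suffices.
- If $d>2t$ and $j\ge3$, then $jy_0<t/d<1$. So $F<2\le j-1$.
- If $d>2t$ and $j=2$, then (7) gives $F\le2(t+1)y_0+(d-2t)y_1$. Now apply Lemma 1(d). ∎

Call $(V,W)$ an *$i$-link* if $V$ and $W$ are standard, their levels are $r-1$ and $r$ for some $r$, and
$$U(V)\cap T(W)=\{i\}.$$
For such levels, $|P(V)|=rt$. If $rt\le d$, then also $|T(W)|=rt+1$, and the displayed condition is equivalent to
$$i\notin P(V)\quad\text{and}\quad T(W)=P(V)\cup\{i\}.\tag{8}$$
Every $i$-link has $c_i(V)+c_i(W)=2$.

**Lemma 3.** *If $R$ recovers $i$, then $\sum_{V\in R}c_i(V)\ge2$. If equality holds and all members of $R$ are standard, then $R$ is a single server containing $e_i$ or an $i$-link.*

*Proof.* A member containing $e_i$ has weight $2$, and any further member makes the inequality strict. So assume that no member contains $e_i$.

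Then $|R|\ge2$, and some $W\in R$ has $i\in T(W)$. This server has $c_i(W)\ge1$, with strict inequality if it is standard. If $|R|\ge3$, the total weight exceeds $1+\frac12+\frac12$.

It remains to consider $R=\{V,W\}$. If $c_i(V)\ge1$, both assertions follow. Otherwise $V$ has some level $r<N$, we have $i\in U(V)$, and $c_i(V)=1-y_r$. We show that $c_i(W)\ge1+y_r$.

Choose $v\in V$ with $e_i-v\in W$. In $e_i-v$, set the coordinates in $S(W)$ to zero. The result is a vector $u\in W'$ with
$$i\in\operatorname{supp}u\subseteq P(V)\cup\{i\}.$$
By (6), $|\operatorname{supp}u|\le(r+1)t+1$.

Suppose that $W$ is deep. If $r=0$, then $i\in T_0(W)$, so $c_i(W)=1+y_0$. If $r\ge1$, then $c_i(W)\ge1+y_1\ge1+y_r$.

Suppose instead that $W$ has level $r'$. Then $T(W)=\operatorname{supp}u$. Hence $1\le r'\le r+1$ and $U(V)\cap T(W)=\{i\}$. By Lemma 1(b),
$$c_i(W)=1+y_{r'-1}\ge1+y_r,$$
with equality only if $r'=r+1$. ∎

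**Proposition 4.** *Every $k$-PIR array code with $m$ servers satisfies*
$$2pk\le(p+t-1+\theta)m.$$
*Equality holds if and only if all servers are standard and, for each $i$, the $k$ recovery sets partition the servers into $i$-links and single servers containing $e_i$. In that case, the number $m_r$ of servers of level $r$ is $\nu_rm/Z$.*

*Proof.* The weights are positive and the recovery sets for each $i$ are disjoint. So Lemmas 3 and 2 give
$$2pk\le\sum_i\sum_Vc_i(V)\le(p+t-1+\theta)m.$$
The first inequality is tight exactly when, for each $i$, all servers are used and all recovery sets have weight $2$. The second is tight exactly when all servers are standard. Lemma 3 now gives the stated condition.

Assume equality. For each $i$, the $i$-links match the servers of level $r-1$ having $i\in U$ with the servers of level $r$ having $i\in T$. Summing over $i$ gives $m_{r-1}a_{r-1}=m_rw_r$. Hence $m_r=\nu_rm_0$ and $m=Zm_0$. ∎

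### 2.3 Attaining the bound

Put $u_V=\sum_{j\in T(V)}e_j$. Call a standard server *plain* if $V'$ is spanned by $u_V$. Servers of level $0$ are plain.

**Lemma 5.** *An $i$-link $(V,W)$ of plain servers recovers $i$.*

*Proof.* Let $W$ have level $r$. If $r<N$, then $T(V)\subseteq T(W)$ by (8). If $r=N$, then $U(W)=\emptyset$. In both cases $T(V)\setminus T(W)\subseteq S(W)$.

Also, $i\in T(W)\setminus T(V)\subseteq\{i\}\cup S(V)$. So $u_W-u_V-e_i$ is supported on $S(V)\cup S(W)$. It follows that $e_i\in V+W$. ∎

We now recall the Blackburn–Etzion construction [2]. Take all plain servers, with multiplicities that depend only on the level. Choose the multiplicities so that $m_r=\nu_rm_0$. This is possible because the $\nu_r$ are rational.

Fix $i$ and $1\le r\le N$. Consider the bipartite graph of $i$-links between the servers of level $r-1$ having $i\in U$ and the servers of level $r$ having $i\in T$. Its two sides have the same size, namely $m_{r-1}a_{r-1}/p=m_rw_r/p$. By symmetry, the degree is constant on each side. The degree is positive because $a_{r-1}+w_r\le p+1$. The graph is therefore regular and has a perfect matching.

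As $r$ varies, these matchings partition the servers not containing $e_i$ into $i$-links. Each link recovers $i$ by Lemma 5, and the number of links does not depend on $i$. Thus equality holds in Proposition 4. This proves Theorem A. ∎

## 3. Proof of Theorem B

**Necessity.** Take an optimal code, and let $r\ge1$ satisfy $rt\le d$. For an $rt$-set $P$, let $\alpha(P)$ count the servers of level $r-1$ with $P(V)=P$. For an $(rt+1)$-set $Q$, let $\beta(Q)$ count the servers of level $r$ with $T(W)=Q$.

By Proposition 4 and (8),
$$\alpha(P)=\beta(P\cup\{i\})\qquad\text{for all }i\notin P.$$
The inclusion graph between the $rt$-subsets and the $(rt+1)$-subsets of $[p]$ is connected. Hence $\alpha$ and $\beta$ take a single common value $\lambda_r$, a positive integer. Therefore
$$m_{r-1}=\lambda_r\binom p{rt},\qquad m_r=\lambda_r\binom p{rt+1}.$$
For every $s\ge2$ we may take $r=1$. This gives $m=\lambda_1Z\binom pt$, which proves the last assertion of the theorem.

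If $s$ is an integer, the argument applies to all $1\le r\le s-1=N$. Comparing the two expressions for $m_r$ gives
$$\lambda_r\binom p{rt+1}=\lambda_{r+1}\binom p{(r+1)t}\qquad(1\le r\le s-2).\tag{9}$$
Thus $\lambda_r=\lambda_1\rho_r$ for all $r$, and so $\Lambda$ divides $\lambda_1$.

**Sufficiency.** Let $\lambda_1$ be a positive multiple of $\Lambda$, and put $\lambda_r=\lambda_1\rho_r$. We use only plain servers.

At level $0$, take each plain server $\lambda_1$ times. At level $s-1$, take each plain server $\lambda_{s-1}$ times; such a server is determined by its set $T$.

For $1\le r\le s-2$, consider the inclusion graph between $(rt+1)$-sets $Q$ and $(r+1)t$-sets $P$. It is biregular. By (9), a suitable constant edge weight has sum $\lambda_r$ at each $Q$ and sum $\lambda_{r+1}$ at each $P$. By the integrality theorem for network flows, there are nonnegative integers $n(Q,P)$ with the same sums. Take $n(Q,P)$ plain servers with $T=Q$ and $S=P\setminus Q$.

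Fix $i$. For every $r$ and every $rt$-set $P$ not containing $i$, there are $\lambda_r$ servers of level $r-1$ with $P(V)=P$. There are also $\lambda_r$ servers of level $r$ with $T(W)=P\cup\{i\}$. Pair them.

This partitions the servers not containing $e_i$ into $\sum_r\lambda_r\binom{p-1}{rt}$ links, a number independent of $i$. By Lemma 5 and Proposition 4, the code is optimal and has $\lambda_1Z\binom pt$ servers. ∎

## 4. Proof of Theorem C

Throughout this section $d\le t$, so $N=1$.

### 4.1 Reduction to induced matchings

A matching in a graph is *induced* if no other edge of the graph joins two of its vertices. Call a simple bipartite graph a *$\mu$-graph* if it has $\mu(d+1)$ left vertices of degree $d$ and $\mu d$ right vertices of degree $d+1$. The next lemma is analogous to the use of induced matchings in coded caching [8].

**Lemma 6.** *An optimal code with $m$ servers exists if and only if $m=\mu(2d+1)$ for a positive integer $\mu$, and the edges of some $\mu$-graph can be partitioned into $p$ induced matchings of equal size.*

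*Proof.* In an optimal code, $m_0d=m_1(d+1)$. So $m_0=\mu(d+1)$ and $m_1=\mu d$ for an integer $\mu$.

For each $i$-link $(V,W)$ used as a recovery set, join $V$ to $W$ by an edge of colour $i$. Since $U(V)\cap T(W)=\{i\}$, the graph is simple. The colours at $V$ are the $d$ elements of $U(V)$, and the colours at $W$ are the $d+1$ elements of $T(W)$. So we have a $\mu$-graph. Each colour class is a matching with $m-k$ edges. It is induced because the two ends of an edge share only the colour of that edge.

Conversely, given such a partition, use the matchings as colours $1,\dots,p$. To each left vertex assign the level-$0$ server whose set $U$ consists of the colours at that vertex. To each right vertex assign the plain level-$1$ server whose set $T$ consists of the colours at that vertex.

Because the matchings are induced, every edge of colour $i$ is an $i$-link. Every server not incident with colour $i$ contains $e_i$. The matchings have equal size, so Lemma 5 and Proposition 4 show that the code is optimal. ∎

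A $\mu$-graph has $\mu d(d+1)$ edges. Hence $p\mid\mu d(d+1)$ is necessary, which means that $\mu$ is a multiple of $p/\omega$.

The only $1$-graph is $K_{d+1,d}$, whose nonempty induced matchings are single edges. So $\mu=1$ is possible exactly when $p=d(d+1)$.

Part 1 of Theorem C therefore follows from the next proposition.

**Proposition 7.** *Fix $\varepsilon>0$, and let $d$ be sufficiently large in terms of $\varepsilon$. Suppose that $p\ge d^{1+\varepsilon}$, that $\mu\ge2$, and that $D=\mu d(d+1)/p$ is an integer. Then the edges of some $\mu$-graph can be partitioned into $p$ induced matchings of size $D$.*

### 4.2 Proof of Proposition 7

We first build a nearly complete graph that is a union of few induced matchings. Next we pass to subgraphs with exactly the required degrees. Finally we make the matchings equal in size. All asymptotic estimates are for $d\to\infty$ and are uniform in $p$ and $\mu$.

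**Step 1: a nearly complete graph.** This is a bipartite version of the geometric construction of Alon, Moitra and Sudakov [6], which builds on work of Fox and Loh. We include a proof.

Fix an integer $C$ with $C^{\varepsilon/2}\ge24$. Let $h$ be least such that $n=C^h\ge4d$. Then $n<4Cd$ and $h\to\infty$. Let $\Omega=[C]^h$, and let $\kappa$ be the mean of $\|x-y\|^2$ over $\Omega^2$, using the Euclidean norm.

Define a bipartite graph $H$ on two copies of $\Omega$ by joining $x$ to $y$ when
$$\big|\,\|x-y\|^2-\kappa\,\big|\le h.$$
For uniformly random $x$ and $y$, the quantity $\|x-y\|^2$ is a sum of $h$ independent variables in $[0,C^2]$. By Chebyshev's inequality, $H$ has at most $n^2C^4/h=o(d^2)$ non-edges.

Call a vertex *good* if it has at most $d/100$ non-neighbours on the other side. All but $o(d)$ vertices are good. So each side has at least $3(d+1)$ good vertices.

Every $v\in\mathbb Z^h$ satisfies $\|v\|_1\le\|v\|^2$. Hence the number of $v\in\mathbb Z^h$ with $\|v\|^2\le2h$ is at most
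$$\sum_{v\in\mathbb Z^h}2^{2h-\|v\|_1}=4^h3^h=12^h.$$
Greedy colouring therefore gives a map $\chi:\Omega\to[12^h]$ such that distinct points of the same colour have squared distance greater than $2h$.

Give the edge $(x,y)$ the label $(x+y,\chi(x))$. The number $K$ of labels satisfies
$$K\le(2C)^h12^h\le n^{1+\varepsilon/2}=o(p).\tag{10}$$

Let $(x,y)$ and $(x',y')$ be distinct edges with the same label. Then $x\ne x'$, $y\ne y'$ and $x-y'=x'-y$. The parallelogram law gives
$$\|x-y'\|^2=\tfrac12\big(\|x-y\|^2+\|x'-y'\|^2\big)-\|x-x'\|^2<\kappa-h.$$
So neither $(x,y')$ nor $(x',y)$ is an edge. Each label class is thus an induced matching of $H$.

**Step 2: exact degrees.** Let $c\in\{2,3\}$. Choose sets $X$ and $Y$ of good vertices on the two sides, with $|X|=c(d+1)$ and $|Y|=cd$. Split each as evenly as possible into five blocks $X_a$ and $Y_b$, indexed by $\mathbb Z_5$.

Call $(a,b)$ *allowed* if $b-a\in\{2,3,4\}$. Let $H'$ consist of the edges of $H$ that join $X_a$ to $Y_b$ for an allowed pair $(a,b)$. For large $d$, each vertex of $H'$ is non-adjacent to at most a fraction $0.41$ of the other side.

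We claim that there are edge weights $\varphi:E(H')\to[0,1]$ with sum $|Y|/2$ at each $x\in X$ and sum $|X|/2$ at each $y\in Y$. By the max-flow min-cut theorem, it suffices to prove
$$\frac{e_{H'}(A,B)}{|X||Y|}\ge\frac{\alpha+\beta-1}2$$
for all $A\subseteq X$ and $B\subseteq Y$, where $\alpha=|A|/|X|$ and $\beta=|B|/|Y|$.

By symmetry, assume that $\alpha\le\beta$. The left side is at least $\alpha(\beta-0.41)$. The difference
$$\alpha(\beta-0.41)-\tfrac12(\alpha+\beta-1)$$
is affine in $\alpha$. At $\alpha=0$ it equals $(1-\beta)/2\ge0$. At $\alpha=\beta$ it equals $\beta^2-1.41\beta+\frac12$, which is positive because $1.41^2<2$. This proves the claim.

The weights $(2/c)\varphi$ lie in $[0,1]$. They have sum $d$ at each $x$ and sum $d+1$ at each $y$. Each $x$ has three allowed blocks, and sends to each of them weight at least
$$\frac2c\Big(\frac{|Y|}2-2\Big(\frac{|Y|}5+1\Big)\Big)\ge\frac d5-2.$$
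Regard these weights as a flow along the paths
$$\text{source}\to x\to(x,b)\to y\to\text{sink}\qquad(y\in Y_b).$$
By flow integrality, there is an integer flow in which the value on every arc is rounded up or down. It defines a $c$-graph $G_c\subseteq H'$ in which each $x$ has at least $d/5-3$ neighbours in each allowed block. For large $d$, every allowed pair of blocks therefore carries at least
$$\Big(\frac{c(d+1)}5-1\Big)\Big(\frac d5-3\Big)\ge\frac{cd(d+1)}{30}$$
edges of $G_c$.

Write $\mu$ as a sum of $2$'s and $3$'s. Let $G$ be the corresponding disjoint union of copies of $G_2$ and $G_3$. This is a $\mu$-graph with $pD$ edges.

For each of the $15$ allowed pairs $(a,b)$, let the *group* $E_{ab}$ consist of the edges from $X_a$ to $Y_b$ in all the copies. Each group has at least $pD/30$ edges. The labels from Step 1 partition each group into at most $K$ induced matchings of $G$.

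Call $E_{ab}$ and $E_{a'b'}$ *compatible* if neither $(a,b')$ nor $(a',b)$ is allowed. This forces $a\ne a'$ and $b\ne b'$. If we take one induced matching of $G$ from each of two compatible groups, their union is again an induced matching.

The compatibility graph on the $15$ groups is connected. To see this, note that $(a,b)$ is compatible with $(b,a+1)$. Applying this twice leads to $(a+1,b+1)$, so all pairs with a given difference $b-a$ lie in one component. The same move joins difference $2$ to difference $4$. Finally, $(a,a+2)$ is compatible with $(a+2,a)$, which has difference $3$.

**Step 3: equal sizes.** Cut each of the at most $15K$ induced matchings into pieces of size $2D$, called *spares*, and a remainder of size less than $2D$. By (10), for large $d$ each group contains at least
$$\frac{pD/30-2DK}{2D}=\frac p{60}-K\ge225K$$
spares.

From each remainder of size at least $D$, remove $D$ edges as a finished matching. Call what is left of a remainder a *scrap* if it is nonempty. There are at most $15K$ scraps. Each is an induced matching of size less than $D$ that lies in a single group.

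We use two operations. Each consumes one spare from a group compatible with that of the scraps involved.

- *Move.* Complete a scrap of size $u$ to a finished matching using $D-u$ edges of the spare. Remove another $D$ edges of the spare as a finished matching. This leaves a scrap of size $u$ in the spare's group.
- *Merge.* Take two scraps of sizes $u$ and $u'$ in the same group. Complete them to two finished matchings using $D-u$ and $D-u'$ edges of the spare. There remain $u+u'$ edges of the spare. If $u+u'\ge D$, remove $D$ of them as a finished matching. This leaves at most one scrap.

While at least two scraps remain, bring one into the group of another using at most $14$ moves, and then merge them. Each round reduces the number of scraps. In total we use at most $15\cdot15K=225K$ spares, so no group runs out.

Finally, cut every unused spare into two finished matchings. All edges now lie in induced matchings of size $D$, apart from at most one scrap. The total number of edges is $pD$, and a scrap has size strictly between $0$ and $D$. So no scrap remains. This proves Proposition 7 and part 1 of Theorem C. ∎

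### 4.3 Proof of part 2

We use the induced matching theorem of Ruzsa and Szemerédi [7]:

> If the edges of an $n$-vertex graph can be partitioned into at most $n$ induced matchings, then the graph has $o(n^2)$ edges.

Fix $s\in(1,2]$, so that $p/d$ and $d/t$ are constants. Lemma 6 gives a graph with $M=M(s,t)$ vertices and at least $d^2$ edges, partitioned into $p$ induced matchings. Add $p$ isolated vertices and apply the theorem. This gives $d^2=o((M+p)^2)$, and hence $M/t\to\infty$.

On the other hand, $p/\omega\le p/\gcd(p,d)$, and the latter depends only on $s$. So both $p(2d+1)/\omega$ and $2(2d+1)$ are $O(t)$. ∎

## 5. Remaining questions

Theorem A determines the optimal rate for all parameters. We have not determined $M(s,t)$ for non-integer $s>2$, or for $s<2$ outside the ranges of (2) and Theorem C. By Lemma 6, the second case is equivalent to an extremal problem on decompositions into induced matchings.
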